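\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cDes}{cDes}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\SYT}{SYT}

\begin{document}

\title[Web bases for almost all Specht modules]{Rotation invariant web bases for almost all Specht modules}
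\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The skein action gives a basis of the Specht module $S^{(d,d,1^m)}$ on which the long cycle acts by rotating planar diagrams. Bases of this kind have been constructed for only a few other families of shapes. We determine all $\lambda$ for which $S^\lambda$ has a basis permuted up to sign by the long cycle. Apart from hooks, we show that the basis can be made reflection invariant and compatible with cyclic descents. For non-hook shapes with at least three rows, each basis element can moreover be taken to be a planar web summed over the stabilizer of that element. For all but a proportion $O(n^{-1/4})$ of the partitions of $n$, we obtain a basis of single webs which is closed under rotation and reflection. On the other hand, the flamingo modules $S^{(d^r,1^m)}$ have rotation invariant bases for all $d$ and $m$ exactly when $r-1$ is a power of two.
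\end{abstract}

\maketitle

\section{Introduction}

The question studied here is which irreducible representations $S^\lambda$ of $\symm_n$ have a basis of planar diagrams in a disk, with the long cycle acting by rotation. The model case is the basis of $S^{(d,d)}$ given by noncrossing perfect matchings. Similar bases have been constructed for rectangles with three rows \cite{Kup}, four rows \cite{GPPSS}, or two columns \cite{Fraser}, and the skein action of Rhoades \cite{Skein} gives one for $(d,d,1^m)$. Kim \cite{Kim} embedded the skein action into the action on matchings, and asked whether a good basis of $S^{(\mu,1^m)}$ can be derived from a good basis of $S^\mu$ in other cases. Fraser, Patrias, Pechenik, and Striker \cite{FPPS} listed the properties expected of a web basis for a general shape, and found a rotation invariant linearly independent set for the \emph{flamingo} shapes $(d^r,1^m)$ with $r\geq 3$. Kim \cite{Kim3} then found a basis when $r=3$. We will treat all shapes at once.

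Let $n\geq 3$, and identify $[n]$ with $\ZZ/n$. Let $c=(1,2,\dots,n)$, let $C_n$ be the group generated by $c$, and let $\Dih_n$ be generated by $c$ and the reflection $i\mapsto n+1-i$. For $G\subseteq \Dih_n$, a basis of $S^\lambda$ is \emph{$G$-invariant} if $G$ permutes it up to sign. We then write $G_b$ for the group of all $g\in G$ with $gb=\pm b$. Let $s_i=(i,i+1)$ for $i\in\ZZ/n$, so that $s_n=(n,1)$, and set
\[
D_i=\{v\in S^\lambda: s_iv=-v\},\qquad \cDes(v)=\{i\in \ZZ/n: v\in D_i\}.
\]
A basis is \emph{descent compatible} if each of the $n$ spaces $D_i$ is spanned by a subset of it. Equivalently, whenever $b$ is a basis element and $i\notin\cDes(b)$, the vector $s_ib$ equals $b$ plus a combination of basis elements having $i$ as a descent. The skein relations have exactly this form.

For $e\mid n$, let $\eps_e(\lambda)\in\{0,1,-1\}$ be the sign of the character value $\chi^\lambda(c^{n/e})$. It is $0$ if the $e$-core of $\lambda$ is nonempty. Otherwise $\lambda$ can be emptied by successively removing ribbons of size $e$, and $\eps_e(\lambda)$ is $-1$ raised to the sum of their heights. Call $\lambda$ \emph{admissible} if $\eps_e(\lambda)\neq-1$ for every odd $e\mid n$.

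\begin{theorem}\label{classification}
For a partition $\lambda$ of $n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $S^\lambda$ has a $C_n$-invariant basis.
\item[(b)] $S^\lambda$ has a $\Dih_n$-invariant basis.
\item[(c)] $\lambda$ is admissible.
\end{enumerate}
If $\lambda$ is not a hook, the basis in \textup{(b)} can be chosen to be descent compatible.
\end{theorem}

Our main result realizes these bases by planar diagrams. Let $(x_{ab})$ be a matrix of variables whose $n$ columns are permuted by $\symm_n$. The module $S^\lambda$ is the span of the polynomials
\[
[\pi]=\prod_{B\in\pi}\det (x_{ab})_{1\leq a\leq |B|,\ b\in B},
\]
where $\pi$ runs over the set partitions of $[n]$ whose block sizes are the column lengths of $\lambda$. For $I\subseteq[n]$, let $A_I=\sum_{\sigma\in\symm(I)}\sign(\sigma)\sigma$, where $\symm(I)$ is the group of permutations of $I$.

\begin{definition}
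A \emph{web} $W$ of shape $\lambda$ consists of such a set partition $\pi$ which is noncrossing, together with a sequence $I_1,\dots,I_k$ of cyclic intervals of $[n]$ with $2\leq |I_j|<n$. Its \emph{invariant} is
\[
[W]=A_{I_k}\cdots A_{I_1}[\pi]\in S^\lambda.
\]
To draw $W$, draw each block of $\pi$ as a star in a small central disk and extend the $n$ strands outward to the boundary. On the way, pinch together at one vertex the strands in positions $I_1$, then those in positions $I_2$, and so on.
\end{definition}

The simplest pinch is the operator $1-s_i$:
\begin{center}
\begin{tikzpicture}[scale=0.5,thick]
\draw (0,0)--(1.4,2); \draw (1.4,0)--(0,2); \fill (0.7,1) circle (5pt);
\node at (2.7,1) {$=$};
\draw (4,0)--(4,2); \draw (5.4,0)--(5.4,2);
\node at (6.7,1) {$-$};
\draw (8,0)--(9.4,2); \draw (9.4,0)--(8,2);
\end{tikzpicture}
\end{center}
In general a pinch merges strands into an exterior power and splits them again. For a rectangle with $r$ rows, our webs are therefore ordinary $SL_r$ webs \cite{CKM}. The group $\Dih_n$ acts on webs by rotation and reflection, and $g[W]=\pm[gW]$.

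\begin{theorem}\label{maintheorem}
Let $\lambda$ be an admissible partition of $n$ which is not a hook and has at least three rows, and let $G$ be $C_n$ or $\Dih_n$. Then $S^\lambda$ has a $G$-invariant, descent compatible basis in which every element has the form
\[
b=\sum_{g\in G_b}\pm[gW]
\]
for a web $W$ with at most $48n^3$ interior vertices. In each of the following cases all $G_b$ can be taken to be trivial, so that the basis consists of the invariants of a $G$-stable set of webs.
\begin{enumerate}
\item[(i)] $G=C_n$, and the $p$-core of $\lambda$ is nonempty for every prime $p\mid n$.
\item[(ii)] $G=\Dih_n$, the $p$-core of $\lambda$ is nonempty for every prime $p\mid n$, and the $2$-core of $\lambda$ has at least three rows.
\end{enumerate}
\end{theorem}

The hypotheses of (i) and (ii) imply admissibility. When $n$ is prime, every non-hook shape satisfies the core condition in (i). In all cases, a basis element is a single web whenever its descent set has trivial stabilizer. Non-hook shapes with two rows, other than $(2,2)$, are reached by applying the theorem to the conjugate shape and twisting by the sign character, which exchanges descents with ascents.

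As an illustration, take $\lambda=(3,2,2)$ and $v=[123\mid456\mid7]$. The three webs
\[
v,\qquad (1-s_6)v,\qquad (1-s_3)(1-s_6)v
\]
have descent sets $\{1,2,4,5\}$, $\{1,2,4,6\}$, and $\{1,3,6\}$, and their $21$ rotations form a basis of $S^{(3,2,2)}$.

\begin{corollary}\label{almostall}
For all but a proportion $O(n^{-1/4})$ of the partitions $\lambda$ of $n$, the module $S^\lambda$ has a descent compatible basis of webs which is closed under rotation and reflection.
\end{corollary}

\begin{corollary}\label{flamingo}
Let $d,r\geq2$, $m\geq0$, and $n=rd+m$. The module $S^{(d^r,1^m)}$ fails to have a $C_n$-invariant basis if and only if $n$ and $r-1$ have an odd common divisor $e$ such that the remainder of $m$ modulo $e$ is odd. For fixed $r$, invariant bases therefore exist for all $d$ and $m$ if and only if $r-1\in\{1,2,4,8,\dots\}$. If $n$ is coprime to $m(d-1)(r-1)$, there is a basis of webs closed under rotation.
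\end{corollary}

In particular $S^{(2,2,2,2)}$ has a rotation invariant web basis, while $S^{(2,2,2,2,1)}$ has no rotation invariant basis of any kind. So the constructions of \cite{Skein} and \cite{Kim3} cannot be extended to all four-row flamingos, and no general passage from $\mu$ to $(\mu,1^m)$ can preserve rotation invariance.

We should say what we do not obtain. Of the five properties listed in \cite{FPPS}, our results address planarity, rotation, and reflection. Our webs are selected by a finite search. We have neither a topological criterion for recognizing them nor local rules for reducing other webs to them, and we do not claim that they form bases over $\ZZ$. Outside cases (i) and (ii), and in particular for rectangles, some basis elements may be sums of webs.

Two earlier papers are close to the first half of this one. Alexandersson, Pfannerer, Rubey, and Uhlin \cite{APRU} used bounds on ribbon tableaux to determine when $\chi^\lambda$ restricts to a permutation character of $C_n$. For odd $n$ this is the equivalence of (a) and (c). Adin, Reiner, and Roichman \cite{ARR} proved that the descent set of standard tableaux of a non-hook shape has a cyclic extension. From them we borrow the affine ribbon functions and their connection with the Steinberg torus of \cite{DPS}. Corollary~\ref{sieving} shows that, for non-hook shapes, a single cyclic action can have the properties found in both papers. Web bases for all rectangles, without rotation invariance, appear in \cite{Westbury,Fontaine}.

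Section 2 collects standard facts. Section 3 studies the spaces $D_i$, and Section 4 proves Theorem~\ref{classification}. Section 5 constructs the webs and proves Theorem~\ref{maintheorem}. Section 6 contains the applications, and Section 7 some open questions.

\section{Background}

\subsection{Ordinary descents}
In the Kazhdan--Lusztig basis of $S^\lambda$ \cite{KL}, each $s_i$ with $1\leq i<n$ acts by $-1$ on a subset of the basis, and acts as the identity modulo the span of that subset. Hence each of $D_1,\dots,D_{n-1}$ is spanned by a subset of this basis. Applying a power of $c$, we find such a basis for any $n-1$ of the spaces $D_i$.

\subsection{Symmetric functions}
We use the notation of \cite{Mac}, and write $\ch U$ for the Frobenius characteristic of a module $U$. Let $\varphi_e$ be the adjoint of the plethysm $f\mapsto p_e[f]$, so that $\varphi_k\varphi_e=\varphi_{ke}$. For $e\mid n$, a theorem of Littlewood \cite[I.5, Example 24]{Mac} states that
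\begin{equation}\label{littlewood}
\varphi_e s_\lambda=\eps_e(\lambda)\,s_{\lambda^{(1)}}\cdots s_{\lambda^{(e)}},
\end{equation}
where $(\lambda^{(1)},\dots,\lambda^{(e)})$ is the $e$-quotient of $\lambda$. Since $S^{\lambda'}\cong S^\lambda\otimes\sign$, we have
\begin{equation}\label{conjugate}
\eps_e(\lambda')=(-1)^{n-n/e}\eps_e(\lambda).
\end{equation}

Let $Y$ be a Young subgroup. Suppose that a permutation $g$ permutes the orbits of $Y$ in cycles of lengths $k_1,\dots,k_t$, the orbits in the $i$th cycle having size $\beta_i$. The average of the power sums indexed by the cycle types of the elements of $gY$ is $\prod_i p_{k_i}[h_{\beta_i}]$. Therefore
\begin{equation}\label{youngtrace}
\tr(g\mid U^Y)=\big\langle \ch U,\ p_{k_1}[h_{\beta_1}]\cdots p_{k_t}[h_{\beta_t}]\big\rangle .
\end{equation}

Finally, for $f$ homogeneous of degree $N\geq1$, let
\[
\mathrm{hk}(f)=\sum_{a=0}^{N-1}\langle f,s_{(N-a,1^a)}\rangle z^a .
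\]
Then $(1+z)\,\mathrm{hk}(f)$ is the image of $f$ under the ring homomorphism $p_k\mapsto 1-(-z)^k$, and the value of $\mathrm{hk}(f)$ at $z=-1$ is $\langle f,p_N\rangle$.

\section{The descent spaces}

It is convenient here to twist by the sign character and work with fixed vectors. Let $N\geq 1$. We regard $j\in\ZZ/N$ as the side $\{j,j+1\}$ of an $N$-gon, so that rotations and reflections act on subsets $J\subseteq\ZZ/N$. Let $C_J$ be the group of rotations which preserve $J$, and let $\symm_J$ be generated by the $s_j$ with $j\in J$. If $J$ is a proper subset, then $\symm_J$ is a Young subgroup whose orbits are $N-|J|$ cyclic intervals, the \emph{blocks} of $J$. The group $C_J$ permutes the blocks freely. For an $\symm_N$-module $U$, set
\[
U_J=U^{\symm_J},\qquad Q_J(U)=U_J\Big/\sum_{K\supsetneq J}U_K .
\]

\begin{proposition}\label{distributive}
Let $U$ be an irreducible $\symm_N$-module whose shape is not a hook. For each $K\subseteq\ZZ/N$, choose a subset $B_K\subseteq U_K$ lifting a basis of $Q_K(U)$. Then for every $J$, the disjoint union of the $B_K$ with $K\supseteq J$ is a basis of $U_J$.
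\end{proposition}

\begin{proof}
Let $\mathcal C(J)$ be the chain complex whose term in degree $k$ is the direct sum of the $U_K$ with $K\supseteq J$ and $|K\setminus J|=k$. Its differential is the alternating sum of the inclusions $U_K\subseteq U_{K\setminus\{j\}}$ for $j\in K\setminus J$. Thus $H_0(\mathcal C(J))=Q_J(U)$. We claim that there is no homology in positive degrees.

First take $J=\emptyset$. The Coxeter complex of the affine symmetric group triangulates $\mathbb R^{N-1}$. Its quotient by the root lattice is a cell structure on a torus $\mathbb T$ with an action of $\symm_N$ \cite{DPS}. The cells of codimension $k$ are indexed by the cosets in $\symm_N/\symm_K$, for the proper subsets $K$ of size $k$. Orienting each cell by the order of the types of its vertices, the boundary map is an alternating sum of projections between these coset spaces. Since $U_{\ZZ/N}=0$, applying $\Hom_{\symm_N}(-,U)$ to the cellular chain complex gives $\mathcal C(\emptyset)$, up to reindexing and rescaling summands by signs. The complex homology groups of $\mathbb T$ are the exterior powers of the reflection representation, which are the hook modules. So $\mathcal C(\emptyset)$ is exact.

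Now assume the claim for $J$, and let $i\notin J$. The summands with $i\notin K$ form a subcomplex $\mathcal C'$ of $\mathcal C(J)$, and the quotient is $\mathcal C(J\cup\{i\})$ shifted by one. By Section 2.1, $U$ has a basis containing a basis of $U_{\{j\}}$ for each $j\neq i$. This basis splits $\mathcal C'$ into augmented chain complexes of simplices, so $\mathcal C'$ has no homology in positive degrees. The exact sequence
\[
H_{k+1}(\mathcal C(J))\longrightarrow H_k(\mathcal C(J\cup\{i\}))\longrightarrow H_k(\mathcal C')
\]
gives the claim for $J\cup\{i\}$.

It follows that $\dim Q_J(U)=\sum_{K\supseteq J}(-1)^{|K\setminus J|}\dim U_K$. M\"obius inversion gives $\dim U_J=\sum_{K\supseteq J}\dim Q_K(U)$. The $B_K$ with $K\supseteq J$ span $U_J$ by downward induction on $J$, so they form a basis.
\end{proof}

Hooks must be excluded: in $S^{(2,1)}$ the spaces $U_{\{j\}}$ are three distinct lines in a plane. In the setting of the proposition, filtering $U_J$ by the size of $K$ shows that every rotation or reflection $g$ preserving $J$ satisfies
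\begin{equation}\label{traces}
\tr(g\mid U_J)=\sum_{K\supseteq J,\ gK=K}\tr(g\mid Q_K(U)).
\end{equation}

We next compute the character of $C_J$ on $Q_J(U)$. For a proper subset $K$, let $h_K$ be the product of the $h_{|B|}$ over the blocks $B$ of $K$. For a proper subset $J$, the affine ribbon function of \cite{ARR} is, in our indexing,
\[
\tilde r_J=\sum_{J\subseteq K\subsetneq \ZZ/N}(-1)^{|K\setminus J|}h_K .
\]
If $k$ divides $|C_J|$, let $J/k$ be the image of $J$ in $\ZZ/(N/k)$. For a symmetric function $f$ of degree $N$, define a function on $C_J$ by
\[
\psi_{f,J}(g)=\langle\varphi_kf,\tilde r_{J/k}\rangle,\qquad\text{where $k$ is the order of $g$.}
\]

\begin{lemma}\label{psi}
Let $J\subsetneq\ZZ/N$ have $b$ blocks, and let $\eta(g)$ be the sign of the permutation of the blocks induced by $g\in C_J$.
\begin{enumerate}
\item If $\nu\vdash N$ is not a hook, then $\psi_{s_\nu,J}$ is the character of $Q_J(S^\nu)$.
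\item If $\nu=(N-a,1^a)$, then $\psi_{s_\nu,J}$ equals $(-1)^{b-1-a}\eta$ if $a<b$, and equals $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=S^\nu$, and let $g\in C_J$ have order $k$. By \eqref{youngtrace},
\begin{equation}\label{altsum}
\psi_{s_\nu,J}(g)=\sum_{K}(-1)^{|K\setminus J|/k}\tr(g\mid U_K),
\end{equation}
where $K$ runs over the proper $g$-stable subsets containing $J$. Part (1) follows by M\"obius inversion from \eqref{traces}.

For (2), the hook modules are the exterior powers of $\CC^N/\CC$, and the $\symm_K$-fixed part of the exterior algebra of $\CC^N$ is the exterior algebra of $(\CC^N)^{\symm_K}$. If $K$ has $jk$ blocks, the traces of $g$ on $(S^{(N-a,1^a)})_K$ therefore have generating function $(1-(-z)^k)^j/(1+z)$, where $z$ records $a$. There are $\binom{b/k}{j}$ such sets $K$ in \eqref{altsum}. So the generating function of the values we want is
\[
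\sum_{j=1}^{b/k}(-1)^{b/k-j}\binom{b/k}{j}\frac{(1-(-z)^k)^j}{1+z}
=(-1)^{b/k}\,\frac{(-z)^b-1}{1+z}=(-1)^{b/k-1}\sum_{a<b}(-z)^a .
\]
Since $\eta(g)=(-1)^{b-b/k}$, this proves (2).
\end{proof}

We return to $S^\lambda$, and write
\[
D_J=\bigcap_{j\in J}D_j,\qquad Q_J=D_J\Big/\sum_{K\supsetneq J}D_K .
\]
These are the sign twists of $U_J$ and $Q_J(U)$ for $U=S^{\lambda'}$. If $\lambda$ is not a hook, then $Q_{\ZZ/n}=0$. Also $Q_\emptyset=0$, because $D_i=(1-s_i)S^\lambda$ and so $Q_\emptyset$ is the largest trivial quotient of $S^\lambda$.

Suppose that $\psi$ is a function on a cyclic group of order $M$ whose value at an element depends only on the order of that element. For $e\mid M$, let $\psi^{(e)}$ be the function on the cyclic group of order $M/e$ whose value at elements of order $k$ is the value of $\psi$ at elements of order $ek$. By a \emph{character} we mean the character of an actual representation, possibly zero.

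\begin{proposition}\label{folding}
Let $\lambda\vdash n$ not be a hook, let $J\subsetneq\ZZ/n$, and let $\psi$ be the character of $C_J$ on $Q_J$. The values of $\psi$ depend only on the orders of elements. For every $e$ dividing $|C_J|$, the function $\psi^{(e)}$ is $\eps_e(\lambda)$ times a character.
\end{proposition}

\begin{proof}
By Lemma~\ref{psi}, the value of $\psi$ at an element of order $k$ is $(-1)^{n-n/k}\langle\varphi_ks_{\lambda'},\tilde r_{J/k}\rangle$. Put $N=n/e$, and use \eqref{littlewood} to write $\varphi_es_{\lambda'}=\eps_e(\lambda')F$, with $F$ a product of Schur functions. If $\eps_e(\lambda)=0$, then $\psi^{(e)}=0$. Otherwise \eqref{conjugate} gives
\[
\psi^{(e)}=\eps_e(\lambda)\cdot\sign\cdot\,\psi_{F,J/e},
\]
where $\sign$ is the sign character of $\symm_N$. It remains to show that $\psi_{F,J/e}$ is a character.

The function $F$ is Schur positive, and by Lemma~\ref{psi} its non-hook terms contribute a character. If $J/e$ has $b$ blocks, the hook terms contribute $\eta$ times the coefficient of $z^{b-1}$ in the power series $\mathrm{hk}(F)/(1+z)$. Suppose that $F$ has $t$ nonconstant factors. Since $(1+z)\,\mathrm{hk}$ is multiplicative, $\mathrm{hk}(F)$ is either $0$ or of the form $z^a(1+z)^{t-1}$. Its value at $z=-1$ is $\langle F,p_N\rangle=\pm\langle s_{\lambda'},p_n\rangle$, which is $0$ because $\lambda$ is not a hook. Hence $\mathrm{hk}(F)/(1+z)$ is a polynomial with nonnegative integer coefficients.
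\end{proof}

\section{The classification}

A \emph{signed permutation character} of a finite group is a sum of characters induced from homomorphisms of subgroups to $\{\pm1\}$. A module has a basis permuted up to sign exactly when its character is of this kind. The following lemma recognizes such characters without any estimates.

\begin{lemma}\label{monomial}
Let $C$ be cyclic of order $M$, and let $\psi$ be a function on $C$ whose values depend only on the orders of elements.
\begin{enumerate}
\item If $\psi^{(e)}$ is a character for every odd $e\mid M$, then $\psi$ is a signed permutation character. So is every character of the dihedral group $C\rtimes\langle\rho\rangle$ of order $2M$ which restricts to $\psi$.
\item If $\psi^{(e)}$ is a character for every $e\mid M$, then $\psi$ is a permutation character.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=C'\times C''$, where $|C'|=2^a$ and $|C''|=M''$ is odd. For $0\leq j\leq a$, let $\theta_j$ be the sum of the linear characters of $C'$ of order $2^j$. For $f\mid M''$, let $\pi_f$ be the permutation character of $C''$ on the cosets of its subgroup of order $f$. The products $\theta_j\pi_f$ form a basis of the space of functions on $C$ which depend only on order. Write
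\[
\psi=\sum_{j,f}m_{j,f}\,\theta_j\pi_f .
\]
The value of $\pi_f$ at an element of order $k$ is $M''/f$ if $k\mid f$, and $0$ otherwise. So for $e\mid M''$, using the same notation for the cyclic group of order $M/e$, we have
\[
\psi^{(e)}=\sum_j\ \sum_{f:\ e\mid f}m_{j,f}\,\theta_j\pi_{f/e}.
\]
A linear character of order $2^jM''/e$ occurs once in $\theta_j\pi_1$, and in none of the other products on the right. Thus $m_{j,e}$ is its multiplicity in $\psi^{(e)}$, which is a nonnegative integer.

The character $\theta_0$ is trivial. For $j\geq1$, the character $\theta_j$ is induced from the nontrivial real linear character of the subgroup of index $2^{j-1}$ in $C'$. So every $\theta_j\pi_f$ has the form $\Ind_A^C\epsilon$ with $\epsilon:A\to\{\pm1\}$, and $\psi$ is a signed permutation character.

Each such $\epsilon$ extends to $A\rtimes\langle\rho\rangle$ in two ways. Inducing them gives two signed permutation characters of $C\rtimes\langle\rho\rangle$ which restrict to $\theta_j\pi_f$. They differ by multiplication by the nontrivial linear character with kernel $C$. Now $\theta_j\pi_f$ has at most one real linear constituent, counted with multiplicity. If it has one, our two choices realize the two extensions of that constituent. A character of $C\rtimes\langle\rho\rangle$ is determined by its restriction to $C$ and its linear constituents. Making the appropriate choice in each summand of $\psi$ therefore produces any prescribed extension of $\psi$. This proves (1).

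For (2), expand $\psi$ in the permutation characters of $C$ on the cosets of its subgroups. As above, the coefficient belonging to the subgroup of order $e$ is the multiplicity of a faithful linear character in $\psi^{(e)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Clearly (b) implies (a). An element of odd order which sends a nonzero vector $b$ to $\pm b$ must fix $b$. Its trace in an invariant basis is therefore nonnegative, so (a) implies (c).

Let $\psi$ be the restriction of $\chi^\lambda$ to $C_n$. Its value at an element of order $ek$ is $\langle\varphi_es_\lambda,p_k^{n/ek}\rangle$. By \eqref{littlewood}, $\psi^{(e)}$ is $\eps_e(\lambda)$ times a character. Lemma~\ref{monomial} now shows that (c) implies (b).

Finally, let $\lambda$ be admissible and not a hook. Choose one proper subset $J$ from each $\Dih_n$-orbit. By Proposition~\ref{folding} and Lemma~\ref{monomial}, $Q_J$ has a basis permuted up to sign by the stabilizer of $J$. Lift it to $D_J$ by a section equivariant for this stabilizer, and transport it to the other sets in the orbit of $J$. By Proposition~\ref{distributive}, the resulting vectors form a descent compatible basis, and this basis is $\Dih_n$-invariant.
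\end{proof}

\section{The webs}

Throughout this section $\lambda$ is not a hook and has at least three rows. Let $w=[\pi]$, where the blocks of $\pi$ are consecutive intervals in decreasing order of size. The first block contains $1,2,3$, so $w\in D_1$. We will construct a polynomial family of vectors in $D_1$ which specializes to webs on a Zariski dense set of parameters. We will then show that the family is general enough to generate each orbit of an invariant basis.

For $3\leq j\leq n$, let $P_j$ be the idempotent $\frac16A_{\{1,2,j\}}$, regarded as an operator on $D_1$. For $u\in\CC^\times$ set
\[
T_j(u)=1+(u-1)P_j ,
\]
so that $T_j(u)T_j(u')=T_j(uu')$.

\begin{definition}
A \emph{round trip} is an operator on $D_1$ of the form
\[
T_3(u_1)\,T_4(u_2)\cdots T_n(u_{n-2})\ T_n(u_{n-1})\cdots T_4(u_{2n-5})\,T_3(u_{2n-4}).
\]
Let $\gamma_L(\mathbf u)$ be the product of $L$ round trips with independent parameters $\mathbf u\in(\CC^\times)^{L(2n-4)}$, and let $\Gamma_L$ be the set of its values.
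\end{definition}

The set $\Gamma_L$ contains $1$ and is closed under inversion, and $\Gamma_L\Gamma_{L'}=\Gamma_{L+L'}$. Every product $T_j(u)T_k(u')$ lies in $\Gamma_1$.

\begin{lemma}\label{planar}
If $u_i=(-2)^{2k_i+1}$ with integers $k_i\geq0$, then $\gamma_L(\mathbf u)w$ is a nonzero scalar times the invariant of a web with $\sum_i(2k_i+1)$ pinches.
\end{lemma}

\begin{proof}
Put $a_i=(1-s_i)/2$. For $1\leq i\leq n-2$, let $\sigma_i$ be the cycle $(i,i+1,i+2)$, and let $E_i=\frac16A_{\{i,i+1,i+2\}}$. With $u=(-2)^{2k+1}$ we have
\begin{align*}
a_{i+1}(a_ia_{i+1})^k&=u^{-1}\sigma_i\,(1+(u-1)E_i)&&\text{on }D_i,\\
a_i(a_{i+1}a_i)^k&=u^{-1}(1+(u-1)E_i)\,\sigma_i^{-1}&&\text{on }D_{i+1}.
\end{align*}
It suffices to check this on the irreducible representations of $\symm_3$. On the trivial representation both domains are zero, and on the sign representation both sides are $1$. In the reflection representation the two domains are spanned by roots $\alpha$ and $\alpha'=\sigma_i\alpha$, and we have $a_{i+1}\alpha=-\frac12\alpha'$, $a_i\alpha'=-\frac12\alpha$, and $E_i=0$.

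Let $\tau_i=\sigma_{i-1}\cdots\sigma_1$, with $\tau_1=1$. For $i\leq n-2$, it sends $1,2,i+2$ to $i,i+1,i+2$. The two displayed operators are therefore
\[
u^{-1}\tau_{i+1}T_{i+2}(u)\tau_i^{-1}\qquad\text{and}\qquad u^{-1}\tau_iT_{i+2}(u)\tau_{i+1}^{-1}.
\]
Apply the first for $i=1,\dots,n-2$, and then the second for $i=n-2,\dots,1$, with a separate value of $k$ at each step. The $\tau_i$ cancel, leaving a nonzero multiple of a round trip.
\end{proof}

\begin{lemma}\label{span}
The set $\Gamma_{2n}w$ spans $D_1$.
\end{lemma}

\begin{proof}
The span of $\Gamma_{2n}$ contains every noncommutative polynomial of degree at most $4n$ in the operators $X_j=3P_j-1$. We show that these polynomials applied to $w$ span $D_1$.

Use the twisted action $\sigma\circ v=\sign(\sigma)\sigma v$, under which $w$ is fixed by the Young subgroup of $\pi$. Label $w$ by the word whose $i$th letter is the number of the block containing $i$. The twisted orbit of $w$ then gives a spanning family of vectors $v_\omega$, indexed by the rearrangements $\omega$ of this word, and $\circ$ permutes the positions of $\omega$. The letter $1$ occurs at least three times in each $\omega$. The space $D_1$ is spanned by the vectors
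\[
\langle ab\mid\kappa\rangle=v_{ab\kappa}+v_{ba\kappa},\qquad \kappa=\kappa_3\cdots\kappa_n,
\]
and every $\kappa$ which appears here contains a $1$. On $D_1$ the operator $X_j$ is the twisted action of $(1,j)+(2,j)$. So if $\kappa_j=z$, then
\begin{equation}\label{exchange}
X_j\langle ab\mid\kappa\rangle=\langle zb\mid\kappa^{j\to a}\rangle+\langle az\mid\kappa^{j\to b}\rangle ,
\end{equation}
where $\kappa^{j\to a}$ is $\kappa$ with the letter in position $j$ replaced by $a$.

Suppose that $k\neq j$ and $\kappa_k=1$. Two applications of \eqref{exchange} show that
\[
(X_k-1)X_j\langle 11\mid\kappa\rangle=2\langle 11\mid\kappa'\rangle,
\]
where $\kappa'$ is $\kappa$ with the letters in positions $j$ and $k$ exchanged. Mark one letter $1$ of $\kappa$. Any rearrangement of $\kappa$ can be reached by putting the other $n-3$ letters in place one at a time, each with at most two exchanges involving the marked letter. So every $\langle11\mid\kappa\rangle$ is obtained from $w$ in degree at most $4(n-3)$.

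Finally, let $y,z\neq1$, and in each of the following identities choose $j$ with $\kappa_j=1$. By \eqref{exchange},
\[
2\langle 1z\mid\kappa\rangle=X_j\langle11\mid\kappa^{j\to z}\rangle,\qquad
\langle yz\mid\kappa\rangle=X_j\langle1z\mid\kappa^{j\to y}\rangle-\langle1y\mid\kappa^{j\to z}\rangle .
\]
So two more degrees give all the remaining vectors.
\end{proof}

Spanning would be enough to handle rotations, since the irreducible representations of a cyclic group have dimension one. For dihedral groups we also need to avoid a quadric.

\begin{proposition}\label{determinant}
Let $\delta\in\{1,2\}$, and let $\phi$ be a surjective linear map from $D_1$ to the space of $\delta\times\delta$ matrices. Then $\det\phi(\gamma_{6n+3}(\mathbf u)w)$ is a nonzero polynomial in $\mathbf u$.
\end{proposition}

\begin{proof}
The case $\delta=1$ follows from Lemma~\ref{span}, so let $\delta=2$.

We first show that the $P_j$ are conjugate to one another by elements of $\Gamma_1$. For $j\neq k$ we have
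\[
P_jP_kP_j=\tfrac19P_j+\tfrac89\cdot\tfrac1{24}A_{\{1,2,j,k\}} .
\]
Indeed, after twisting by the sign character, $P_j$ is nonzero only on the trivial and reflection representations of $\symm_4$. In the latter, $P_j$ and $P_k$ project onto lines through two vertices of a regular tetrahedron, whose angle has squared cosine $1/9$. It follows that $T_j=T_j(1+t)$ and $T_k=T_k(1+t)$ satisfy
\[
T_jT_kT_j-T_kT_jT_k=(t+t^2+t^3/9)(P_j-P_k).
\]
Take $t$ to be a root of $t^2+9t+9$, so that $t\neq0,-1$. Then $T_jT_k\in\Gamma_1$ conjugates $T_j$ to $T_k$, and hence conjugates $P_j$ to $P_k$.

Let $\mathcal P=\{gP_3g^{-1}:g\in\Gamma_{2n+1}\}$. This set is the image of an irreducible variety, and it contains $gP_jg^{-1}$ for all $j$ and all $g\in\Gamma_{2n}$. For $P\in\mathcal P$ and $t\neq-1$, the operator $1+tP$ lies in $\Gamma_{4n+3}$.

Suppose that $\det\phi$ vanishes on $\Gamma_{6n+3}w$. Let $x=x(\mathbf u)=\gamma_{2n}(\mathbf u)w$. By Lemma~\ref{span}, the set $\Omega$ of parameters at which $\phi(x)\neq0$ is a nonempty open subset of a torus. For $\mathbf u\in\Omega$ and $P\in\mathcal P$, the matrix $\phi(x)$ has rank one, and $\phi(x)+t\phi(Px)$ is singular for all $t$. Choose row and column bases in which $\phi(x)=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. The entries $y_{ij}$ of $\phi(Px)$ then satisfy $y_{22}=0$ and $y_{12}y_{21}=0$. In other words, either the column space of $\phi(Px)$ lies in that of $\phi(x)$, or the row space of $\phi(Px)$ lies in that of $\phi(x)$.

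Both conditions are closed in $\Omega\times\mathcal P$, which is irreducible. So one of them holds everywhere, and after transposing we may assume that it is the first. If $u_i$ is the parameter of a factor $T_j(u_i)$ of $\gamma_{2n}(\mathbf u)$, and $g\in\Gamma_{2n}$ is the product of the factors to its left, then
\[
u_i\,\frac{\partial x}{\partial u_i}=gP_jg^{-1}x .
\]
Thus the column space of each partial derivative of $\phi(x)$ lies in the column space of $\phi(x)$. The map $\Omega\to\mathbb P^1$ which records this column space has zero differential, so it is constant. Hence $\phi(\Gamma_{2n}w)$ lies in a proper subspace of the space of matrices. This contradicts Lemma~\ref{span}.
\end{proof}

\begin{proposition}\label{realize}
Let $H$ be a subgroup of $\Dih_n$, and let $Q$ be an $H$-module isomorphic to $\bigoplus_{k=1}^t\Ind_{H_k}^H\epsilon_k$, where the $\epsilon_k:H_k\to\{\pm1\}$ are homomorphisms. Let $\phi:D_1\to Q$ be any surjective linear map. Then there are webs $W_1,\dots,W_t$ with $[W_k]\in D_1$, each having at most $(6n+3)(2n-4)(4n+1)$ pinches, such that the vectors
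\[
g\sum_{a\in H_k}\epsilon_k(a)\,a\,\phi([W_k])
\]
form a basis of $Q$. Here $1\leq k\leq t$, and $g$ runs over coset representatives for $H/H_k$.
\end{proposition}

\begin{proof}
We use induction on $t$. For $x\in D_1$ put $v(x)=\sum_{a\in H_1}\epsilon_1(a)\,a\,\phi(x)$. The submodule generated by $v(x)$ is a quotient of $Q'=\Ind_{H_1}^H\epsilon_1$. It suffices to find a web $W_1$ for which $v([W_1])$ generates a copy of $Q'$. The quotient of $Q$ by this copy is isomorphic to the sum of the remaining summands, and the inductive hypothesis applies to it.

For an irreducible representation $R$ of $H$, let $R_1$ be the subspace on which $H_1$ acts by $\epsilon_1$, and let $\delta_R=\dim R_1$. Since $H$ is cyclic or dihedral, we have $\delta_R\leq2$ and $\sum_R\delta_R\leq2n$. Frobenius reciprocity gives $Q'\cong\bigoplus_RR\otimes\CC^{\delta_R}$. Fix an equivariant surjection $Q\to Q'$. The component of the image of $v(x)$ in the summand indexed by $R$ is an element
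\[
\phi_R(x)\in R_1\otimes\CC^{\delta_R},
\]
which we regard as a square matrix. Each map $\phi_R$ is linear and surjective. By Wedderburn's theorem, the image of $v(x)$ generates $Q'$ exactly when all the $\phi_R(x)$ are invertible. In that case $v(x)$ itself generates a copy of $Q'$.

By Proposition~\ref{determinant}, the polynomial
\[
\prod_{R:\ \delta_R>0}\det\phi_R(\gamma_{6n+3}(\mathbf u)w)
\]
is nonzero. It has degree at most $2n$ in each of its $(6n+3)(2n-4)$ variables. So it is nonzero at some point all of whose coordinates lie in $\{(-2)^{2k+1}:0\leq k\leq2n\}$. Lemma~\ref{planar} turns this point into the required web.
\end{proof}

All the pieces of the main theorem are now in place.

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Consider a $G$-orbit of subsets $J\subseteq\ZZ/n$ with $Q_J\neq0$. These subsets are nonempty and have at least two blocks. Choose a representative with $1\in J$, and let $H$ be its stabilizer in $G$. By Proposition~\ref{folding} and Lemma~\ref{monomial}, we may write $Q_J\cong\bigoplus_k\Ind_{H_k}^H\epsilon_k$ with $\epsilon_k:H_k\to\{\pm1\}$.

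Let $A$ be the product of the operators $A_I$ over the blocks $I$ of $J$. It is a nonzero multiple of a projection onto $D_J$. Since $D_J\subseteq D_1$, it induces a surjection $\phi:D_1\to Q_J$. Take the webs $W_k$ of Proposition~\ref{realize}. Let $W_k'$ be obtained from $W_k$ by adding one last pinch for each nonsingleton block of $J$, so that $[W'_k]=A[W_k]$. The number of interior vertices of $W'_k$ is at most $(6n+3)(2n-4)(4n+1)+2n\leq48n^3$. Set
\[
b_k=\sum_{a\in H_k}\epsilon_k(a)\,a[W'_k]\in D_J .
\]
As $g$ runs over coset representatives for $G/H_k$, the vectors $gb_k$ lift bases of the spaces $Q_K$ for all $K$ in the orbit of $J$. By Proposition~\ref{distributive}, doing this for every orbit gives a descent compatible basis of $S^\lambda$. It is $G$-invariant, and linear independence shows that $G_{gb_k}=gH_kg^{-1}$. So each basis element has the stated form.

It remains to show that in cases (i) and (ii) every $Q_J$ is a free $\CC[H]$-module, so that all $H_k$ can be taken to be trivial. For this it is enough that each $g\neq1$ in $H$ has trace zero on $Q_J$. By \eqref{traces} and downward induction, it is enough to show that $g$ has trace zero on $U_K$, where $U=S^{\lambda'}$, for every proper $g$-stable subset $K$.

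If $g$ is a rotation of order $k>1$, choose a prime $p\mid k$. Then $\varphi_ks_{\lambda'}=\varphi_{k/p}\varphi_ps_{\lambda'}=0$ by \eqref{littlewood}, and the trace vanishes by \eqref{youngtrace}. If $g$ is a reflection, it preserves at most two blocks of $K$. By \eqref{youngtrace} its trace has the form $\langle s_{\lambda'},h_ah_b\,p_2[f]\rangle$ with $a,b\geq0$. The Schur functions in $h_ah_b$ have at most two rows. The function $p_2[f]$ is a polynomial in even power sums, and adding ribbons of even size does not change a $2$-core. By the Murnaghan--Nakayama rule, every Schur function in $h_ah_b\,p_2[f]$ has a $2$-core with at most two rows. Since $\lambda$ and $\lambda'$ have the same $2$-core, the trace vanishes in case (ii).
\end{proof}

The hypothesis of (i) is also necessary for all stabilizers to be trivial. If the $p$-core of $\lambda$ is empty, then $c^{n/p}$ has nonzero trace, so it fixes some element of any invariant basis up to sign.

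\section{The applications}

\subsection{Almost all shapes}

\begin{proof}[Proof of Corollary~\ref{almostall}]
A partition whose $2$-core has at least three rows contains $(3,2,1)$. So it suffices to count the partitions which fail condition (ii) of Theorem~\ref{maintheorem}.

Let $\mathsf p_t(m)$ be the number of $t$-tuples of partitions of total size $m$. There are $\mathsf p_t((n-k)/t)$ partitions of $n$ with a given $t$-core of size $k$. For fixed $t$, Meinardus' theorem \cite[Theorem 6.2]{Andrews} shows that $\mathsf p_t(m)$ is asymptotic to a positive constant times $m^{-(t+3)/4}\exp(\pi\sqrt{2tm/3})$. So the partitions whose $2$-core is $\emptyset$, $(1)$, or $(2,1)$, or whose $3$-core or $5$-core is empty, form a proportion $O(n^{-1/4})$.

For larger primes we need a bound which is uniform in $t$. Let $Z(y)=\sum_m\mathsf p_1(m)\exp(-my)$ for $y>0$. From $\exp(x)-1\geq x+x^2/2$ and comparison with an integral, we get
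\[
\log Z(y)=\sum_{k\geq1}\frac1{k(\exp(ky)-1)}\leq\sum_{k\geq1}\frac1k\Big(\frac1{ky}-\frac1{ky+2}\Big)\leq\frac{\pi^2}{6y}-\frac12\log\Big(1+\frac2y\Big).
\]
Put $s=\pi/\sqrt{6n}$. Since $(1+a/t)^t$ increases with $t$ for $a>0$, every divisor $t\geq7$ of $n$ satisfies
\[
\mathsf p_t(n/t)\leq\exp(ns)Z(ts)^t\leq\exp\big(\pi\sqrt{2n/3}\big)\Big(1+\frac2{7s}\Big)^{-7/2}=O\big(n^{-3/4}\,\mathsf p_1(n)\big).
\]
At most $\log_2n$ primes divide $n$, so the result follows.
\end{proof}

\subsection{Flamingo shapes}

\begin{proof}[Proof of Corollary~\ref{flamingo}]
Let $\lambda=(d^r,1^m)$, and let $e\geq2$ divide $n$. The hook lengths in the first column of $\lambda$ are $1,\dots,m$ and $m+d,\dots,m+d+r-1$. The $e$-core is empty exactly when these numbers have the same multiset of residues modulo $e$ as $0,1,\dots,m+r-1$. Take generating functions in $\ZZ[x]/(x^e-1)$ and multiply by $1-x$, which loses no information because the multisets have equal size. The condition becomes the equality of multisets
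\[
\{1,\ m+d,\ m+r\}=\{0,\ m+1,\ m+d+r\}\pmod e .
\]
It holds in exactly the following cases, all congruences being modulo $e$:
\[
m\equiv d\equiv0;\qquad m\equiv r\equiv0;\qquad d\equiv1,\ m+r\equiv0;\qquad r\equiv1,\ m+d\equiv0 .
\]
In each case $e$ divides $m(d-1)(r-1)$. If this number is coprime to $n$, then $m\geq1$ and Theorem~\ref{maintheorem}(i) applies. This proves the last assertion.

Now let $e$ be odd. Horizontal and vertical ribbons of size $e$ have even height. By removing them we can lower any one of $d$, $r$, $m$ by $e$ without changing $\eps_e$. So we may assume that $1\leq d,r\leq e$ and $0\leq m<e$. In the first three cases the remaining shape is tiled by horizontal or vertical ribbons, and $\eps_e=1$. The fourth case occurs exactly when $e\mid r-1$. The remaining shape is then the single ribbon $(d,1^m)$, and $\eps_e=(-1)^m$. Theorem~\ref{classification} gives the first assertion.

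If $r-1$ is a power of two, it has no odd divisor $e>1$. If it has such a divisor, then $m=1$ and $d=e-1$ give a shape which is not admissible.
\end{proof}

For example, $c^3$ has order $3$ and trace $-3$ on $S^{(2,2,2,2,1)}$. With four rows, the shapes without an invariant basis are exactly those with $d\equiv2$ and $m\equiv1\pmod3$.

\subsection{Cyclic sieving}
For rectangles, promotion shifts cyclic descent sets and exhibits the cyclic sieving phenomenon of \cite{RSW}; see \cite{Promotion}. An action with both properties exists for every non-hook shape whose fake degree polynomial allows it. Let $f^\lambda(q)=\sum_{T\in\SYT(\lambda)}q^{\mathrm{maj}(T)}$, and let $\zeta$ be a primitive $n$th root of unity.

\begin{corollary}\label{sieving}
Suppose that $\lambda\vdash n$ is not a hook and that $f^\lambda(\zeta^k)\geq0$ for all $k$. Then there are a permutation $\partial$ of $\SYT(\lambda)$ with $\partial^n=1$, and a map $\cDes$ from $\SYT(\lambda)$ to the nonempty proper subsets of $\ZZ/n$, such that
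\[
\cDes(T)\cap[n-1]=\Des(T),\qquad \cDes(\partial T)=\cDes(T)+1,
\]
and $\partial^k$ has exactly $f^\lambda(\zeta^k)$ fixed points for every $k$.
\end{corollary}

\begin{proof}
By Springer's theorem \cite{Springer}, $f^\lambda(\zeta^k)=\chi^\lambda(c^k)$. So $\eps_e(\lambda)\geq0$ for all $e\mid n$. By Proposition~\ref{folding} and Lemma~\ref{monomial}(2), each $Q_J$ is a permutation module for $C_J$. As in the proof of Theorem~\ref{classification}, we get a descent compatible basis $B$ which $c$ permutes without signs.

For $J\subseteq[n-1]$, the number of $b\in B$ with $\cDes(b)\supseteq J$ is $\dim D_J=\langle s_{\lambda'},h_J\rangle$. This is also the number of $T\in\SYT(\lambda)$ with $\Des(T)\supseteq J$. By inclusion-exclusion there is a bijection $B\to\SYT(\lambda)$ carrying $\cDes(b)\cap[n-1]$ to $\Des(T)$. Use it to transport $\cDes$ and the action of $c$.
\end{proof}

\section{Future directions}

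Theorem~\ref{classification} tells us for which shapes it makes sense to look for a basis as explicit as the skein basis. After the cases $r=2$ and $r=3$, the next family of flamingos with no obstruction has five rows.

\begin{question}
Do the modules $S^{(d^5,1^m)}$ have rotation invariant bases of planar diagrams characterized by forbidden local configurations?
\end{question}

Our basis elements with nontrivial stabilizer are sums of webs, whereas in \cite{Skein,Kim3} such elements are attached to single symmetric diagrams.

\begin{question}
Is there a natural class of planar diagrams, containing our webs, in which every admissible non-hook shape has an invariant basis of single diagrams?
\end{question}

Finally, the action in Corollary~\ref{sieving} depends on choices. A direct rule on tableaux would be interesting even when $n$ is prime, and it might indicate which webs ought to replace the ones found by our search.

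\end{document}
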